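# First-order freezing in a hard-core lattice gas of identical particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\geqslant2$ we exhibit an explicit connected, non-sliding hard particle on $\mathbb Z^d$ and determine its phase diagram at all fugacities. The pressure is analytic except at one point $z_c$, where the density jumps. Below $z_c$ the only periodic Gibbs state is a translation invariant fluid. Above $z_c$ there is one crystal for each perfect covering, and at $z_c$ the fluid coexists with all the crystals. Thus excluded volume alone can produce a first-order fluid-crystal transition in a one-component, translation invariant system.

## 1. Introduction

When a fluid of hard spheres is compressed, simulations show that it freezes abruptly. At one value of the fugacity a homogeneous fluid coexists with a denser crystal [AW57, WJ57]. This picture makes two claims: that there is order at high density, and that the order appears through a first-order transition.

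For hard particles on a lattice, the first claim is well understood. Dobrushin [Do68] proved it for nearest neighbor exclusion. Jauslin and Lebowitz [JL18] proved it for all *non-sliding* particles, together with the convergence of the high-fugacity expansion. Their result has been extended to shapes that do not tile and to mixtures [HJ24, He26], and lattice disks were treated in [MSS]. In high dimension, the fugacity at which nearest neighbor exclusion orders is known asymptotically [HP26, Ke26].

These results do not say how the order appears. Baxter's solution of the hard hexagon model [Ba80] gives a continuous transition. For many other shapes, among them the hard cross, numerical work indicates a first-order one [BN67, EB05, FAL07]. The order of the transition is left open in [JL18].

The first-order transitions that have been proved for hard-core lattice systems use an extra ingredient. In the multicomponent Widom-Rowlinson model and its relatives [RL74, LMNS95, CKS95, GZ01] there are many species, and the transition is a demixing. For one species, Davies, Sandhu and Tan [DST26] recently found a discontinuous onset of non-uniqueness on biregular trees, which are neither transitive nor amenable. We know of no previous proof of a first-order fluid-crystal transition for identical hard particles on $\mathbb Z^d$.

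We give such a proof for a family of non-sliding particles which we call *combs*. We also show that this transition is the only singularity of their pressure. The main difficulty is the fluid, which has to be controlled far beyond the usual domain of the Mayer expansion.

As with the zipper particles of [BLRW06], the shapes are chosen for the purpose. We do not settle the case of the hard cross, and we prove nothing about the continuum.

### 1.1. Hard-core lattice particle models

A particle is a bounded connected set $\omega\subset\mathbb R^d$. A configuration is a set $X\subset\mathbb Z^d$ such that the translates $x+\omega$, $x\in X$, are disjoint. The partition function and the pressure are
$$\Xi_\Lambda(z)=\sum_{X\subset\Lambda}z^{|X|},\qquad p(z)=\lim_{\Lambda\to\mathbb Z^d}\frac1{|\Lambda|}\log\Xi_\Lambda(z),$$
where the sum is over configurations and the limit is along cubes. The densities $\rho(z\pm)=zp'(z\pm)$ exist by convexity. A Gibbs state is *periodic* if it is invariant under a subgroup of $\mathbb Z^d$ of finite index. Its mean density then lies between $\rho(z-)$ and $\rho(z+)$.

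Set $D=d-1$ and write sites as $(t,y)\in\mathbb Z\times\mathbb Z^D$. The sites with a given $y$ form a *row*. Fix integers $q,N\geqslant3$ and let $Q=qN$. The *color* of $(t,y)$ is the $\nu\in\{1,\dots,q\}$ with $t\equiv\nu \bmod q$, and $\mathcal L_\nu$ is the set of sites of color $\nu$. In the *comb model*, the pairs of sites that cannot both be occupied are:

* **(E1)** $(t,y)$ and $(t',y)$, if they have different colors and $|t-t'|<Q$;
* **(E2)** $(t,y)$ and $(t',y+e_i)$, if $0<t'-t<q$ and $1\leqslant i\leqslant D$.

In section 2 we show that this is the exclusion rule of a connected shape, and that the model is non-sliding, with perfect coverings $\mathcal L_1,\dots,\mathcal L_q$. It is also the hard-core model on a Cayley graph of $\mathbb Z^d$.

### 1.2. The two expansions and the Lee-Yang zeros

Near $z=0$ the pressure is given by the Mayer series. Near $z=\infty$, $p-q^{-1}\log z$ is a convergent series in $1/z$ [JL18]. The method of Gaunt and Fisher [GF65] locates the transition by extrapolating the two series until they meet, which presupposes that neither has an earlier singularity on the positive axis.

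For combs we prove that this is so: the two series continue analytically to $(0,z_c)$ and $(z_c,\infty)$, and meet at an angle. By the theorem of Yang and Lee [YL52], the zeros of $\Xi_\Lambda$ then accumulate at $z_c$.

### 1.3. The mechanism

When $Nz$ is large, (E1) splits each row into long runs of particles of one color. A change of color wastes $N$ available sites, so it behaves like a particle of small activity
$$u=z(1+z)^{-N}.$$
By (E2), adjacent runs of different colors obstruct each other slightly. For small $z$, this costs a free energy
$$J=z^2/q$$
per unit length. The colors therefore behave like a $q$-state Potts model with one continuous direction.

The free energy gained per site is about $u-DJ$ when the colors are independent, and $0$ when they all agree. Since $u/J$ decreases with $z$, order should set in at $u\approx DJ$. For large $q$ it should do so discontinuously, as in the Potts model [KS82, LMMRS91].

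To prove this we treat the fluid as a restricted ensemble, in the spirit of [BKL85], and use the version of Pirogov-Sinai theory due to Zahradník [Za84] and Borgs and Imbrie [BI89].

### 1.4. Definitions and results

The *current color* at a site is the color of the nearest particle at or to the left of that site in its row. It is almost surely defined in every Gibbs state. In a translation invariant state it takes each value with probability $1/q$.

**Theorem 1.1 (first-order freezing).** *Let $d\geqslant2$, $q\geqslant q_0(d)$ and $N\geqslant N_0(d,q)$. There is a fugacity $z_c$, with $z_c\sim N^{-1}\log N$ as $N\to\infty$, such that the following hold for the comb model.*

*(a) The pressure is real analytic on $(0,z_c)$ and on $(z_c,\infty)$.*

*(b) The density jumps at $z_c$: for some $c=c(d)>0$,*
$$\rho(z_c+)-\rho(z_c-)\geqslant c\,Nz_c^3/q .$$

*(c) For $z\leqslant z_c$ there is a translation invariant Gibbs state $\mu_0$. For $z\geqslant z_c$ there are Gibbs states $\mu_1,\dots,\mu_q$, which are translates of each other. The state $\mu_\nu$ is invariant under the translations that preserve $\mathcal L_\nu$, and*
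$$\mu_\nu(\text{the current color at }x\text{ is }\nu)\geqslant0.99\qquad\text{for all }x\in\mathbb Z^d. \tag{1.1}$$

*(d) The periodic Gibbs states form a simplex. Its vertices are $\mu_0$ if $z<z_c$; $\mu_0,\mu_1,\dots,\mu_q$ if $z=z_c$; and $\mu_1,\dots,\mu_q$ if $z>z_c$.*

**Remark.** Our bound on the jump in the density is small, but the order parameter jumps from $1/q$ to at least $0.99$. We make no claim about non-periodic Gibbs states.

## 2. Combs are non-sliding particles

**1 - The shape in the plane.** Fix $\theta\in(0,1)$ and let $t_*=Q+q-1+\theta$. Let $h:[0,t_*]\to[0,1]$ be the piecewise linear function determined by
$$h=0\ \text{ on }[0,q-1],\qquad h(q-1+\theta)=\tfrac34,\qquad h(t+q)=h(t)+\tfrac1{4N}.$$
Its graph consists of flat pieces of height at most $\frac14$, separated by teeth of height at least $\frac34$. The value $0$ is taken only on $[0,q-1]$, and the value $1$ only at $t_*$.

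Let $s>0$ be an integer. The graph meets its translate by $(s,0)$ if and only if $h(t)-h(t-s)$ vanishes somewhere on $[s,t_*]$.

* If $q$ divides $s$, this difference is a nonzero constant.
* If $s>Q$, then $h(t-s)=0<h(t)$.
* In the remaining case, the difference is positive at $t_*$ and negative at $s+q-1+\theta$, so it vanishes somewhere.

This is (E1). The graph meets its translate by $(s,1)$ if and only if $t_*\in[s,s+q-1]$, that is, $Q<s<Q+q$. The shear $(t,y)\mapsto(t-Qy,y)$ preserves $\mathbb Z^2$ and turns this condition into (E2). We let $\omega$ be the sheared graph.

**2 - Higher dimensions.** For $i=1,\dots,D$, draw this arc with $\theta=i/d$ in the plane spanned by the rows and $e_i$. Let $\omega$ be the union of these arcs, which share the base segment $[0,q-1]$.

Translates of arcs with different $i$ can only meet on the lines that carry the rows. On these lines the arcs consist of base segments and of tips at $t_*$. Tips with different $i$ have different fractional parts, so they never meet. The other intersections are those of point 1, and the exclusion rule is again (E1), (E2).

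**3 - The non-sliding property.** The particle at $(t,y)$ covers the sites $(t,y),\dots,(t+q-1,y)$. Each $\mathcal L_\nu$ is therefore a perfect covering.

Suppose that all the neighbors of these $q$ sites are covered.

* The adjacent particles in the same row are at $t\pm q$.
* The particle covering $(t+q-1,y+e_i)$ is at $(t+j,y+e_i)$ with $0\leqslant j<q$, and (E2) forces $j=0$.
* Likewise, the particle covering $(t,y-e_i)$ is at $(t,y-e_i)$.

So all the adjacent particles have the color of $(t,y)$. A connected group of particles with no adjacent empty site thus lies, together with its neighbors, in a single $\mathcal L_\nu$. This is the non-sliding condition of [JL18].

## 3. The phase diagram

We will cut the rows into *cells* and rewrite the gas as a spin system on the lattice of cells. Section 3.1 contains the general theory of such systems. Sections 3.2 and 3.3 carry out the rewriting in three ranges of fugacity, and section 3.4 concludes. The constants $c,C>0$ depend only on $d$ and may change from line to line.

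### 3.1. Contour expansion for cell models

We identify cells $B$ with points of $\mathbb Z^d$. Distance, adjacency and connectedness of cells refer to the $\ell^\infty$ norm. For a set $Y$ of cells, $Y^+$ is the set of cells within distance $1$ of $Y$, $\partial Y$ is the set of cells of $Y$ adjacent to its complement, and $\operatorname{diam}Y$ is the side of the smallest cube containing $Y$.

**Definition 3.1 (cell models).** Each cell carries a spin $s_B$ from a finite set, and each spin has a *label*. The weight of a spin configuration is
$$\prod_Bm(s_B)\,g_B(s)\prod_X\bigl(1+f_X(s)\bigr). \tag{3.1}$$
Here $g_B$ depends on the spins in $B^+$, $X$ runs over finite connected sets, and $f_X$ depends on the spins in $X$. All factors are complex and translation covariant. The model is *positive* if $m,g_B,1+f_X\geqslant0$. Let $w_\ell$, assumed nonzero, be the sum of $m$ over the spins with label $\ell$, and let $w=\max_\ell|w_\ell|$.

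A cell $B$ is *mixed* if the labels on $B^+$ are not all equal. Set $\tilde g_B=g_B$ if $B$ is mixed, and $\tilde g_B=g_B-1$ otherwise. The model is *$\delta$-Peierls* if:

* $|f_X|\leqslant\delta^{|X|}$;
* the sum of $|m|$ over the spins with any one label is at most $2w$;
* for every label $\ell$ and every finite set $O$ of cells,
$$\sum_\lambda\ \sum_{s}\ \prod_{B\in O^+}|m(s_B)|\prod_{B\in O}|\tilde g_B(s)|\leqslant\delta^{|O|}w^{|O^+|}. \tag{3.2}$$

In (3.2), $\lambda$ runs over the labelings of $\mathbb Z^d$ that equal $\ell$ outside a finite set and have all their mixed cells in $O$. The spins $s$ on $O^+$ have labels $\lambda$.

Let $V$ be finite with connected complement. We define $Z_\ell(V)$ by summing (3.1) over the spins in $V$, with the following conventions. The cells outside $V$ have label $\ell$. A cell $B$ may be mixed only if $B^{++}\subset V$. We keep only the factors $g_B$ with $B^{++}\subset V$ and the factors $1+f_X$ with $X^{++}\subset V$. In a positive model, this sum defines an expectation $\langle\cdot\rangle_{\ell,V}$ whenever it is nonzero.

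A label $\ell$ is *stable* if $|w_\ell|\geqslant w/2$ and, for all such $V$ and all $\ell'$,
$$Z_\ell(V)\neq0,\qquad|Z_{\ell'}(V)|\leqslant e^{2|\partial V|}|Z_\ell(V)|. \tag{3.3}$$

The next lemma is, for the most part, the theory of [Za84, BI89]. We give the proof because we need constants that do not depend on the number of labels.

**Lemma 3.2 (phases of a cell model).** *There is $\delta_0(d)>0$ such that the following hold for $\delta$-Peierls models with $\delta\leqslant\delta_0$.*

*(i) Some label is stable. Each label is stable on a closed set of parameters. For stable $\ell$, the limit $\psi=\lim|V|^{-1}\log|Z_\ell(V)|$ along cubes exists, does not depend on $\ell$, and satisfies $|\psi-\log w|\leqslant1$.*

*(ii) Let the model be positive and $\ell$ stable. Then $\langle\cdot\rangle_{\ell,V}$ converges to a translation invariant mixing state $\langle\cdot\rangle_\ell$, at a rate that depends only on the local observable. The law of one spin in this state is within $C\delta^c$, in total variation, of the law $m/w_\ell$ on the spins with label $\ell$.*

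*(iii) Let the model be positive, and let $F$ be a real local function with translates $F_B$. Let $\psi(b)$ be the value of $\psi$ when (3.1) is multiplied by $\prod_Be^{bF_B}$. Then*
$$\liminf_{b\downarrow0}\frac{\psi(b)-\psi(0)}b\leqslant\max_{\ell\text{ stable}}\langle F\rangle_\ell .$$

*(iv) Let the model depend analytically on $z$ near a real point $z_0$, and be positive for real $z$. If the labels that are stable at $z_0$ remain stable for real $z$ near $z_0$, then $\psi$ is real analytic at $z_0$.*

*Proof.* We choose $\delta_0$ so that the estimates below also hold with $4\delta$ in place of $\delta$.

**1 - Contours.** Write $g_B=1+\tilde g_B$ at every cell that is not mixed, and expand these factors and the factors $1+f_X$. A term is specified by a set $O$ of cells, which contains the mixed ones, and by a family of sets $X$. Let $Y$ be a connected component of $(O\cup\bigcup X)^+$.

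In each component of $\mathbb Z^d\setminus Y$, the cells adjacent to $Y$ form a connected set (see [FV17, appendix B]). They are not mixed, so they share a label. Extending that label to the whole component gives a labeling $\lambda$ of $\mathbb Z^d$. We call $\gamma=(Y,\lambda)$ a *contour*. Its *type* is the label of the infinite component, and its *holes* $V_j$ are the finite components.

Let $r(\gamma)$ be the sum of the factors carried by $Y$, over all spins, sets $O$ and families of sets $X$ that produce $\gamma$. Since $|O|+\sum|X|\geqslant3^{-d}|Y|$, (3.2) gives, for fixed $Y$ and fixed type,
$$\sum_\lambda|r(Y,\lambda)|\leqslant(2w)^{|Y|}\sum_{O,\{X\}}\delta^{|O|+\sum|X|}\leqslant(C\delta^cw)^{|Y|}. \tag{3.4}$$
Summing over external contours and iterating, we find
$$Z_\ell(V)=w_\ell^{|V|}\sum_{\{\gamma\}}\prod_\gamma K(\gamma),\qquad K(\gamma)=\frac{r(\gamma)}{w_\ell^{|Y|}}\prod_j\frac{Z_{\lambda(V_j)}(V_j)}{Z_\ell(V_j)}, \tag{3.5}$$
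provided the denominators do not vanish. The sum is over families of contours of type $\ell$ with $Y^+\subset V$, at mutual distance at least $2$.

Call $\gamma$ *tame* if $K(\gamma)$ is defined and $|K(\gamma)|\leqslant|r(\gamma)|(e^{3^{d+1}+2}/w)^{|Y|}$. Since $\sum_j|\partial V_j|\leqslant3^d|Y|$, this holds if $|w_\ell|\geqslant e^{-2}w$ and each ratio in (3.5) is at most $e^{3|\partial V_j|}$ in modulus.

We use the cluster expansion [KP86] in the following form. Consider a gas of contours with activities bounded by $|r(\gamma)|(C/w)^{|Y|}$. By (3.4), the logarithm of its partition function is an absolutely convergent sum over clusters. There is $\epsilon\leqslant C\delta^c$ such that the clusters of size at least $n$ that contain or surround a given cell weigh at most $\epsilon^n$ in total. If the activities are translation invariant, the logarithm equals $|V|$ times a free energy, up to an error $\epsilon|\partial V|$.

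**2 - Proof of (i).** Let $\psi_\ell$ be the free energy of (3.5) restricted to tame contours, including the term $\log w_\ell$. Set $\psi=\max_\ell\operatorname{Re}\psi_\ell$ and $a_\ell=\psi-\operatorname{Re}\psi_\ell$. A contour of type $\ell$ is *small* if $a_\ell\operatorname{diam}Y\leqslant1$, and *large* otherwise. We prove by induction on the diameter that small contours are tame and that
$$|Z_\ell(V)|\leqslant e^{\psi|V|+|\partial V|}\qquad\text{for all }\ell. \tag{3.6}$$

The holes of a small contour contain only small contours, so $|Z_\ell(V_j)|\geqslant e^{(\psi-a_\ell)|V_j|-\epsilon|\partial V_j|}$. Moreover $a_\ell|V_j|\leqslant a_\ell\operatorname{diam}(V_j)|\partial V_j|\leqslant|\partial V_j|$, and $w/|w_\ell|\leqslant e^{a_\ell+2\epsilon}\leqslant e^2$. With (3.6) in the holes, this shows that the contour is tame.

To prove (3.6), fix the family $\Gamma$ of large external contours, and let $E$ be the part of $V$ outside them and their holes. Only small contours occur in $E$. Omitting large contours changes $\psi_\ell$ by at most $\epsilon^{\max(1,1/a_\ell)}\leqslant a_\ell/2$. Using (3.6) in the holes, we obtain
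$$|Z_\ell(V)|\leqslant e^{\psi|V|+\epsilon|\partial V|}\,S,\qquad S=\sum_\Gamma e^{-a_\ell|E|/2}\prod_{\gamma\in\Gamma}|r(\gamma)|(C/w)^{|Y|}.$$
Now consider the gas of large contours with activities $|r(\gamma)|(eC/w)^{|Y|}$. Its free energy $\tilde\psi$ lies in $[0,\min(\epsilon,a_\ell/2)]$, and its partition function in $V$ is at most $e^{\tilde\psi|V|+\epsilon|\partial V|}$. Summing over its external contours, and bounding the sum in each hole from below by $e^{\tilde\psi|V_j|-\epsilon|\partial V_j|}$, shows that this partition function is at least $e^{\tilde\psi|V|}S$. So $S\leqslant e^{\epsilon|\partial V|}$, and (3.6) follows.

If $a_\ell=0$, all contours of type $\ell$ are small, and (3.6) shows that $\ell$ is stable. For any stable $\ell$, all contours of type $\ell$ are tame, so $|Z_\ell(V)|\geqslant(e^{-\epsilon}w/2)^{|V|}$. This bound and (3.3) pass to limits, so stability is a closed condition. The statements about $\psi$ follow from (3.3) and the cluster expansion.

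**3 - Proof of (ii).** Let $F,F'$ be local functions. Multiply the weight by $(1+bF)(1+b'F')$, regarded as two more factors $1+f_X$. Here $b,b'$ are complex, and small in terms of the supports and norms of $F,F'$.

By positivity, each $Z_{\ell'}(V)$ is multiplied by a number of modulus between $\frac12$ and $2$. The bound on each $K(\gamma)$ therefore grows by a bounded factor, and (3.5) still has a convergent cluster expansion. Only the contours that contain or surround one of the two supports are affected.

Cauchy's estimate for $\partial_b\log Z_\ell(V)$ and $\partial_b\partial_{b'}\log Z_\ell(V)$ now shows that $\langle F\rangle_{\ell,V}$ converges exponentially fast, and that covariances decay exponentially.

If $F$ depends on one spin and $|F|\leqslant1$, we instead absorb $1+bF$ into $m$ at that cell, with $|b|\leqslant\frac14$. Then $\log Z_\ell(V)$ changes by $\log(1+b\bar F)+O(\epsilon)$, where $\bar F$ is the mean of $F$ under $m/w_\ell$. Hence $|\langle F\rangle_\ell-\bar F|\leqslant C\epsilon$.

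**4 - Proof of (iii).** For small $b$, the factors $e^{bF_B}$ can be included among the $1+f_X$. Take $b_n\downarrow0$ along which one label $\ell$ is stable. By (i), it is stable at $b=0$. Jensen's inequality gives $\psi(0)\geqslant\psi(b_n)-b_n\langle F\rangle_\ell^{(b_n)}$. Since the convergence in (ii) is uniform, $\langle F\rangle_\ell^{(b_n)}\to\langle F\rangle_\ell$.

**5 - Proof of (iv).** Let $M$ be the set of labels that are stable at $z_0$. Choose a complex disk around $z_0$ such that:

* at each point, some label in $M$ is stable, which is possible by (i);
* at each real point, all labels in $M$ are stable;
* $|w_\ell|\geqslant w/3$ and $|\log w_\ell-\log w_{\ell'}|\leqslant1$ for $\ell,\ell'\in M$.

Let $\psi_\ell^n$ be the free energy computed from the contours of diameter at most $n$. Suppose that these contours are tame, for all types in $M$, on a concentric disk of radius $R_n$. This is vacuous for $n=1$.

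For $\ell,\ell'\in M$, the function $\psi^n_\ell-\psi^n_{\ell'}$ is then analytic and bounded by $2$ on that disk. On its real diameter it is bounded by $2\epsilon^n$, because $\psi_\ell=\psi_{\ell'}$ there. Set $R_{2n}=(1-\frac1{2\sqrt n})R_n$. From any point of the disk of radius $R_{2n}$, the diameter has harmonic measure at least $\frac1{4\sqrt n}$ in the half-disk of radius $R_n$. The two-constants theorem gives
$$|\psi^n_\ell-\psi^n_{\ell'}|\leqslant2\epsilon^{\sqrt n/4}\qquad\text{for }|z-z_0|\leqslant R_{2n}.$$

On this smaller disk, we add the contours of diameter $k=n+1,\dots,2n$ in turn. If those of diameter less than $k$ are tame, then
$$|\psi_\ell^{k-1}-\psi_{\ell'}^{k-1}|\leqslant2\epsilon^{\sqrt n/4}+2\epsilon^n\leqslant\frac1{4n}.$$
In a hole of a contour of diameter $k$, it follows that $|Z_{\ell'}(V_j)/Z_\ell(V_j)|\leqslant e^{|\partial V_j|}$. Taking $\ell'$ stable and using (3.3), we see that the contour is tame.

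The radii $R_{2^j}$ have a positive limit. On the limiting disk, all contours with type in $M$ are tame, so $\psi_\ell$ is analytic there. It equals $\psi$ at real points. $\square$

### 3.2. Low and high fugacities

A *block* is a set of sites $\{(t,y):\ jq\leqslant t<(j+1)q\}$. Given a multiple $T$ of $Q$, the cell $(k,y)$ is the set $\{(t,y):\ kT\leqslant t<(k+1)T\}$. The cells $(k,y)$ and $(k,y\pm e_i)$ are *lateral neighbors*.

We use constants $A,q,L,N$, chosen in this order, each large in terms of $d$ and the previous ones. The three ranges of fugacity are
$$\text{low: }\ z\leqslant L/N,\qquad\text{intermediate: }\ L/N\leqslant z\leqslant N^{-3/4},\qquad\text{high: }\ z\geqslant N^{-3/4}.$$
In each range we construct a cell model that reproduces the weights of the gas, up to an analytic factor per cell.

We verify (3.2) for real $z$. This suffices for a complex neighborhood of that $z$, with $T$ fixed. Indeed, there are finitely many spins, and the only bounds we use on $|m|$ and $|\tilde g_B|$ are positive numbers, or zeros that hold identically in $z$. They persist nearby up to a factor $2$, which multiplies $\delta$ by a constant.

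**Lemma 3.3 (low fugacity).** *In the low range, the gas is represented by a $\delta_0$-Peierls model with the single label $0$.*

*Proof.* Cut a row into windows of $Q$ sites and impose only (E1). The transfer matrix between configurations $\sigma,\sigma'$ of consecutive windows is $z^{|\sigma'|}$ if they are compatible, and $0$ otherwise. Let $\beta\leqslant e^{zQ}\leqslant e^{qL}$ be its Perron eigenvalue and $v$ the right eigenvector. Let $R$ be the associated Markov matrix and $\pi$ its stationary law.

The empty window is compatible with everything, so $v(\emptyset)/\beta\leqslant v(\sigma)\leqslant v(\emptyset)$. Hence $R(\sigma,\emptyset)\geqslant\beta^{-1}$ and $R(\sigma,\sigma')\leqslant\beta R(\emptyset,\sigma')\leqslant\beta^2\pi(\sigma')$. Doeblin's argument gives
$$\left|\frac{R^n(\sigma,\sigma')}{\pi(\sigma')}-1\right|\leqslant2e^{2qL}(1-e^{-qL})^{n-1}. \tag{3.7}$$
Choose $n=n(d,q,L)$ to make this much smaller than $\delta_0^2$, and let $T=nQ$.

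The spin of a cell consists of its first window $\sigma_B$, with law $\pi$, and of an independent $n$-step bridge of the chain for each possible pair of endpoints. We let $m$ be this probability law, so $w=1$. The particles in $B$ are read from the bridge from $\sigma_B$ to $\sigma_{B'}$, where $B'$ is the next cell in the row.

The factors $1+f_{\{B,B'\}}=R^n(\sigma_B,\sigma_{B'})/\pi(\sigma_{B'})$ restore the law of the chain. Let $g_B$ be the indicator that no pair of particles violates (E2) with its first site in $B$. This reproduces the gas, up to a factor $\beta^n$ per cell.

Under $\prod m$, the rows are independent, and by (3.7) each site is occupied with probability at most $2z$. So $g_B\neq1$ has probability at most $4DTqz^2\leqslant4Dnq^2L^2/N$. Every $O$ contains at least $5^{-d}|O|$ cells whose cubes $B^+$ are disjoint. This gives (3.2) for large $N$. $\square$

**Lemma 3.4 (high fugacity).** *In the high range, the gas is represented by a $\delta_0$-Peierls model with labels $0,1,\dots,q$, in which $0$ is not stable.*

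*Proof.* Let $T=NQ$. A spin is a configuration in the cell, $m$ is $z$ to the number of its particles, and $f_X=0$. Let $g_B$ be the indicator that no exclusion is violated in $B^+$.

A spin has label $\nu\geqslant1$ if all its particles have color $\nu$, and both the first and the last $\lfloor N/2\rfloor$ blocks contain a particle. It has label $0$ otherwise.

A particle that follows one of another color is preceded by $Q-1$ empty sites, of which $N$ have the previous color. Fixing the first color and the $k$ such particles leaves at most $T/q-Nk$ sites that can be occupied. Therefore
$$\frac{w_0}{(1+z)^{T/q}}\leqslant q(e^{uT}-1)+2q(1+z)^{-\lfloor N/2\rfloor}.$$
This tends to $0$ as $N\to\infty$, uniformly in $z\geqslant N^{-3/4}$, while $w_\nu/(1+z)^{T/q}\to1$.

Consecutive cells in a row with different nonzero labels violate (E1). So if $\tilde g_B\neq0$, then $B^+$ contains either a cell with label $0$, or two lateral neighbors with different nonzero labels that respect (E2).

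In the second case, the two cells contain at least $T/q-1$ disjoint excluded pairs of sites of their colors. Their joint weight is then at most
$$4w^2\Bigl(1-\frac{z^2}{(1+z)^2}\Bigr)^{N^2-1}=o(1)\,w^2 .$$
There are at most $(q+1)^{|O^+|}$ labelings in (3.2). Using $5^{-d}|O|$ disjoint cubes as before, we obtain (3.2) for large $N$. $\square$

### 3.3. Intermediate fugacities

The transition takes place in this range. Here $uQ\leqslant qLe^{-L/2}$ and $JQ\leqslant N^{-1/2}$, so we may assume that
$$uQ\leqslant e^{-A^2},\qquad JQ\leqslant e^{-A^2}. \tag{3.8}$$
Let $T$ be any multiple of $Q$ such that
$$A\leqslant T\max(u,J)\leqslant8DA. \tag{3.9}$$

A *head* is a particle whose predecessor in its row has a different color. The spin of a cell is defined as follows.

* If $B$ contains $n_B\geqslant1$ heads, it is a *head cell*. Its spin is its set of heads, and its label is $0$.
* Otherwise $B$ is a *plain cell*. Its spin and its label are the current color, which is constant on $B$.

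The spins of head cells are thus the nonempty sets of sites in which consecutive elements have different colors and are at least $Q$ apart.

Spins on a set of cells are *admissible* if the following hold within that set. Each plain cell has the color with which the previous cell ends. Each head differs in color from what precedes it. Heads in a row are at least $Q$ apart. No two heads violate (E2).

A site is *free* if it has the current color, is not a head, and is not followed by a head at distance less than $Q$. For lateral neighbors $e=\{B,B+e_i\}$, let $U_e$ be $z^2$ times the number of pairs of free sites that violate (E2) and have their first site in $B$.

Free sites in a row are at least $q$ apart. So each site conflicts with at most one free site in each adjacent row, and
$$0\leqslant U_e\leqslant JT.$$
Suppose that the current colors of the two cells differ at every $t$, and that these cells and their successors contain $k$ heads in total. Then every block of $B$ that is farther than $2Q$, in the $t$ direction, from these heads contributes one pair. Therefore
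$$U_e\geqslant JT-6kJQ. \tag{3.10}$$

**Lemma 3.5 (mapping to heads).** *Summing over the particles that are not heads gives a cell model, up to a factor $(1+z)^{T/q}$ per cell. In this model $m=1$ on plain cells, $m=u^{n_B}e^{-DJT}$ on head cells, and*
$$g_B=\mathbf 1(B^+\text{ is admissible})\exp\Bigl(DJT\,\mathbf 1(n_B\geqslant1)-\frac12\sum_{e\ni B}U_e\Bigr),\qquad|f_X|\leqslant e^{-A|X|}.$$

*Proof.* Given the spins, the other particles form a hard-core gas with exclusion (E2) on a set $\mathcal F$. This set consists of the free sites that do not conflict with a head. Its exclusion graph has degree at most $2D$.

By the Mayer expansion, valid for small complex $z$, the logarithm of the partition function of this gas is
$$|\mathcal F|\log(1+z)-z^2\,\#\{\text{excluded pairs in }\mathcal F\}+\sum_S\phi(S),\qquad|\phi(S)|\leqslant(C|z|)^{\max(|S|,3)}. \tag{3.11}$$
Here $S$ runs over the connected subsets of $\mathcal F$ with at least two sites.

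A block contains one site of the current color, or possibly two if it contains a head. Each head prevents exactly $N$ such sites before it from being free, and conflicts with at most $2D$ free sites.

Together with the factor $z$ per head, the first two terms of (3.11) therefore give $(1+z)^{T/q}u^{n_B}$ per cell and $e^{-U_e}$ per pair of lateral neighbors. The remainder in the exponent is a sum of functions of the cubes $B^+$. Since $n_B\leqslant T/Q$, each is bounded by $C|z|T/Q\leqslant CA/L$.

We assign $\phi(S)$ to the set $X$ of cells within distance $1$ of a cell that meets $S$. The spins in $X$ determine whether $S\subset\mathcal F$, and $|X|\leqslant3^d|S|$. A cell contains at most $T/q\leqslant CA|z|^{-2}$ free sites, and each lies in at most $C^n$ sets $S$ of size $n$. The total assigned to $X$ is thus at most $CA|X|(C|z|)^{3^{-d-1}|X|}$.

Let $1+f_X$ be the exponential of the terms assigned to $X$ if the spins on $X$ are admissible, and let $f_X=0$ otherwise. The bound on $f_X$ holds for large $L$ and $N$. $\square$

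Set $W=\max(1,e^{(u-DJ)T})$. Clearly $w_\nu=1$ for $\nu\geqslant1$, and $w_0\leqslant e^{(u-DJ)T}$.

Suppose that $uT\geqslant2$, and choose each site of a cell independently with probability $u/(1+u)$. The resulting set fails to be a spin with probability at most $(1+u)^{-T}+(uT)^2/q+uT\,uQ\leqslant\frac14$. Hence
$$w_0\geqslant\tfrac12e^{(u-DJ)T}\qquad\text{if }uT\geqslant2. \tag{3.12}$$
If $uT<2$, then $JT\geqslant A$ and $W=1$. In both cases $w\geqslant W/2$.

**Lemma 3.6 (Peierls bound).** *The model of Lemma 3.5 is $\delta$-Peierls with $\delta=Ce^{-cA}$.*

The boundary of an ordered region costs something in every direction, but for different reasons. Its lateral sides pay through $U_e$. Its left end pays a power of $1/q$, because many heads must choose the same color. Its right end pays nothing locally, and will borrow from a left end in the same row.

*Proof.* Fix $O\neq\emptyset$ and $\ell$. We consider only the nonzero terms of (3.2). In these, $B^+$ is admissible for every mixed $B$. If $B\in O$ is not mixed, then $B^+$ consists of head cells, since otherwise $g_B=1$.

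**1 - Reduction to independent colors.** Choose which cells of $O^+$ are head cells, in at most $2^{|O^+|}$ ways. This fixes the set $\{\lambda=0\}$ in all of $\mathbb Z^d$.

The *source* of a plain cell is the last head of the nearest head cell on its left. That head cell is mixed, so it belongs to $O$. If there is no such head cell, then $\ell\neq0$, and the source is a symbol $*$ to which we give the color $\ell$. We also call every head in $O^+$ a source.

Consecutive cells with different labels are mixed, so they are admissible. It follows that each plain cell has the color of its source, and the heads in $O^+$ determine $\lambda$. Moreover, if $\ell\neq0$, the last head in each row has color $\ell$.

In each head cell of $O^+$, select each block independently with probability $qu/(1+qu)$. In each selected block, place a head whose color is uniform and independent of everything else. Since $(1+qu)^{T/q}e^{-DJT}\leqslant W$, the sum over the spins is at most
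$$W^{|O^+|}\ \mathbb E\prod_{B\in O}\xi_B. \tag{3.13}$$
Here $\xi_B=|\tilde g_B|$ for head cells and $\xi_B=|\tilde g_B|/W$ for plain cells. Outcomes that do not correspond to a nonzero term count as $0$. We always have $\xi_B\leqslant e^{DJT}\leqslant e^{CA}$.

**2 - Exceptional cells.** A cell $B\in O$ is *crowded* if some cell of $B^+$ has more than $A^2$ heads, or if two heads in $B^+$, in any rows, lie in blocks whose indices $j$ differ by at most $N$.

The sources *seen from* $B$ are the heads in $B^+$ and the sources of the plain cells of $B^+$. We *link* any two sources that are seen from the same uncrowded cell of $O$. If $\ell\neq0$, we also link the last head of each row to $*$. The links depend only on the selected blocks, and there are at most $CA^4|O|$ of them.

A head is *marked* if it is linked to a source of the same color. For each marked head we declare two cells *special*: its own cell, and the next head cell in its row. If $\ell\neq0$, the first head cell of a row counts as the next one after the last.

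Let $k$ be the number of crowded or special cells. We claim that, for any fixed $C_1=C_1(d)$ and $\Gamma=e^{C_1A}$,
$$\mathbb E\,\Gamma^k\leqslant4^{|O|}. \tag{3.14}$$

Condition on the blocks. The links that join equal colors have a spanning forest, whose number of edges is at least half the number of marked heads. A given forest with $j$ edges joins equal colors with probability $q^{-j}$. So the conditional mean of $\Gamma^{\#\text{special}}$ is at most
$$(1+\Gamma^4/q)^{CA^4|O|}\leqslant2^{|O|}$$
for large $q$.

By (3.8) and (3.9), a cell is crowded with probability at most $\pi_0=CAe^{-A^2}$. These events are independent for cells with disjoint cubes. Hence
$$\mathbb E\,\Gamma^{\#\text{crowded}}\leqslant(1+\Gamma\pi_0^{5^{-d}})^{|O|}\leqslant2^{|O|}$$
for large $A$. This proves (3.14).

**3 - The other cells.** Let $O'$ be the set of cells of $O$ at distance more than $3$ from all crowded and special cells. Then $|O\setminus O'|\leqslant7^dk$.

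**3-1 - Head cells.** Let $B\in O$ be an uncrowded head cell with no special cell in $B^+$. *Every source whose color is current somewhere in $B$, or just before $B$, is an unmarked head.* Indeed:

* A marked head in $B$, or in the previous cell, would make its own cell special.
* If the previous cell is plain and its source is a marked head, then $B$ is the next head cell, so $B$ is special.
* If the previous cell is plain with source $*$, then $B$ is the first head cell of its row. The last head of that row is marked, so $B$ is again special.

The colors of these heads differ from those of all other sources seen from $B$. So, if $B^+$ is admissible, (3.10) gives
$$U_e\geqslant JT-24A^2JQ\geqslant JT/2\qquad\text{for all }e\ni B. \tag{3.15}$$
By (3.8), it follows that $1\leqslant g_B\leqslant1+e^{-A}$. In particular $\xi_B\leqslant2$ if $B$ is mixed.

If $B$ is not mixed, all cells of $B^+$ are head cells. Their heads have distinct colors and are more than $Q$ apart in the $t$ direction. So $B^+$ is admissible, and $\xi_B\leqslant e^{-A}$.

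**3-2 - Mixed cells.** Let $B\in O'$ be mixed. We claim that $B^+$ contains a mixed plain cell $B_1$ with $U_e\geqslant JT/2$ for some $e\ni B_1$.

There are nearest neighbors $B_1,B_2\in B^+$ with different labels. Both are mixed, and we may take $B_1$ to be plain.

Suppose that some lateral neighbor of $B_1$ has a label different from that of $B_1$. This neighbor is mixed and within distance $2$ of $B$. The claim follows from (3.10) if it is plain, and from (3.15) if it is a head cell.

Otherwise $B_2$ is in the row of $B_1$, so it is a head cell, and $B_1+e_1$ is plain with the color of $B_1$. By 3-1 applied to $B_2$, the source of $B_1$ is an unmarked head. The source of $B_1+e_1$ is a different source of the same color, and both are seen from $B_2$. This is a contradiction, and the claim is proved.

We thus have $\xi_{B_1}\leqslant e^{-JT/4}/W$. If $u\leqslant2DJ$, then $JT\geqslant A/(2D)$. If $u>2DJ$, then $W\geqslant e^{A/2}$. In both cases $\xi_{B_1}\leqslant e^{-A/(8D)}$.

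**4 - Conclusion.** Plain cells have $\xi_B\leqslant1$, so $\xi_B\leqslant2$ on all of $O'$. Every cell of $O'$ is within distance $1$ of a cell of $O$ with $\xi\leqslant e^{-A/(8D)}$. Therefore
$$\prod_{B\in O}\xi_B\leqslant2^{|O|}e^{-cA|O'|}e^{CA|O\setminus O'|}\leqslant2^{|O|}e^{-cA|O|}\,\Gamma^k$$
for a suitable $C_1$. By (3.13), (3.14) and $W\leqslant2w$, this proves (3.2). $\square$

### 3.4. The freezing transition

By the *data* of a configuration we mean the particles themselves in the low and high ranges, and the spins in the intermediate range. In each case the data are a local function of the spins.

**Lemma 3.7 (Gibbs states).** *In each of the three cell models, there is, for every stable label $\ell$, exactly one Gibbs state $\mu_\ell$ of the gas whose data have law $\langle\cdot\rangle_\ell$. These states are the vertices of the simplex of periodic Gibbs states.*

*Proof.* We use the variational principle, and the fact that the ergodic components of a Gibbs state are Gibbs states [Ge11, Ru04].

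**1 - The data determine the state.** This needs proof only in the intermediate range. Given the spins, the other particles are distributed according to a Gibbs state of the gas on $\mathcal F$. That state is unique, since the degree is at most $2D$ and $z$ is small.

**2 - Boundary conditions.** Let $V$ be a large cube of cells, and fix admissible data at distance at least $10$ from its complement. These data can be completed to match any boundary condition. In the low and high ranges we leave a layer empty. In the intermediate range we insert heads that produce the required colors or labels, far apart in adjacent rows.

There are finitely many spins, and the $f_X$ are summable. So the weight of the data in the gas, with any boundary condition, agrees with their weight in any $Z_\ell(V)$ up to the known factor per cell and a factor $e^{O(|\partial V|)}$. Here the constant may depend on all the parameters. In particular, $Tp$ and $\psi$ differ by an analytic function of $z$.

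**3 - There are no other states.** Let $\mu$ be a Gibbs state invariant under translations of cells, and let $F$ be a local function of the data. Point 2 and Jensen's inequality give $\psi(b)-\psi(0)\geqslant b\,\mu(F)$. By Lemma 3.2(iii),
$$\mu(F)\leqslant\max_{\ell\text{ stable}}\langle F\rangle_\ell .$$
Since $F$ is arbitrary, the law of the data under $\mu$ is a convex combination of the $\langle\cdot\rangle_\ell$ with $\ell$ stable.

A general periodic state is bounded by a multiple of its average over translations of cells. The $\langle\cdot\rangle_\ell$ are mixing, hence ergodic under every subgroup of finite index. So the same conclusion holds for that state.

**4 - Each stable label occurs.** If there is only one label, this follows from point 3. Otherwise labels are part of the data. By Lemma 3.2(ii), after decreasing $\delta_0$, a cell has label $\ell$ with probability at least $0.99$ under $\langle\cdot\rangle_\ell$.

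By point 2, the event that at least $90\%$ of the cells of $V$ have label $\ell$ has probability $e^{-o(|V|)}$ in the gas. Condition on this event, average over translations of cells, and take a limit point. It maximizes the free energy, so it is a Gibbs state.

Labels are almost surely continuous functions of the configuration under any Gibbs state. So the limit gives label $\ell$ probability at least $0.9$. By point 3, one of its ergodic components has data $\langle\cdot\rangle_\ell$. $\square$

**Proof of Theorem 1.1.**

**1 - The critical window.** The ratio $u/J=q\,z^{-1}(1+z)^{-N}$ is strictly decreasing. Let $I$ be the interval on which $D/2\leqslant u/J\leqslant2D$. On $I$ we have $z\sim N^{-1}\log N$. So $I$ lies inside the intermediate range, and one $T$ satisfies (3.9) on all of $I$. We use this $T$ on $I$.

In the intermediate range, if $u\geqslant2DJ$, then $w_0\geqslant\frac12e^{A/2}$ by (3.12), and only $0$ is stable. If $u\leqslant DJ/2$, then $w_0\leqslant e^{-A/2}$, and $0$ is not stable. With Lemmas 3.3 and 3.4, this shows that only $0$ is stable to the left of $I$, and only colors are stable to its right. The same is true at the respective endpoints of $I$.

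**2 - The number of heads.** Let $z\in I$, and set $h_\ell=\langle n_B\rangle_\ell$ for stable $\ell$.

Here $uT\geqslant A/2$. The law $m/w_0$ is the Bernoulli law used for (3.12), conditioned on an event of probability at least $\frac34$. So Lemma 3.2(ii) and Chebyshev's inequality show that $n_B\geqslant A/4$ with probability at least $\frac12$ under $\langle\cdot\rangle_0$. Hence
$$h_0\geqslant A/8. \tag{3.16}$$

For an upper bound, let $n_1=8DAe^{\sqrt A+2}$, and multiply the weight of each cell by $\exp(\sqrt A\,n_B\mathbf 1(n_B>n_1))$. The sum of $u^{n_B}$ times this factor, over all sets of heads in a cell, is at most
$$e^{uT}+\sum_{n>n_1}\frac{(e^{\sqrt A}uT)^n}{n!}\leqslant e^{uT}+1 .$$
The heads determine the colors, up to boundary effects. Moreover $U_e\geqslant0$, and the factors $1+f_X$ contribute at most $e^{|V|}$. So the modified partition function is at most $e^{(uT+2+o(1))|V|}$.

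Since $\psi\geqslant-1$, Jensen's inequality gives
$$\sqrt A\,\langle n_B\mathbf 1(n_B>n_1)\rangle_\ell\leqslant uT+3 .$$
In particular, $h_\ell$ is bounded uniformly in $N$. For a color $\nu$, Lemmas 3.2(ii) and 3.6 give $\langle\mathbf 1(n_B\geqslant1)\rangle_\nu\leqslant Ce^{-cA}$. Therefore
$$h_\nu\leqslant Cn_1e^{-cA}+C\sqrt A\leqslant C\sqrt A. \tag{3.17}$$

**3 - The densities.** Let $\bar z=z/(1+z)$. Given the spins, each site of $\mathcal F$ is occupied with probability $\bar z(1+O(z))$. The mean number of such sites per cell is $T/q-(N+O(1))h_\ell$. So the density $\rho_\ell$ of $\mu_\ell$ satisfies
$$T\rho_\ell=h_\ell+\bar z\,(1+O(z))\bigl(T/q-(N+O(1))h_\ell\bigr).$$
On $I$ we have $Nz\to\infty$ as $N\to\infty$, and $Q/T\geqslant Nz^2/(8DA)$, so that $z=o(Q/T)$. Hence
$$\rho_\ell=\frac{\bar z}q\Bigl(1-\frac QT\bigl(h_\ell+o(1)\bigr)\Bigr).$$
Define the continuous function $\rho_*(z)=\frac{\bar z}q\bigl(1-\frac{AQ}{16T}\bigr)$. By (3.16) and (3.17), whenever the corresponding labels are stable,
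$$\rho_0\leqslant\rho_*-\Delta,\qquad\rho_\nu\geqslant\rho_*+\Delta,\qquad\Delta=c\min_{z\in I}\frac{Nz^3}q. \tag{3.18}$$

**4 - There is one transition.** Let $S_0\subset I$ be the set on which $0$ is stable, and $S_1\subset I$ the set on which some color is stable. These sets are closed and nonempty, and they cover $I$.

Suppose that $z_1<z_2$, with $z_1\in S_1$ and $z_2\in S_0$. Repeated bisection produces such pairs with $z_2-z_1$ arbitrarily small. By (3.18), a periodic Gibbs state at $z_1$ would then be denser than one at $z_2$. This contradicts the convexity of $p$ in $\log z$.

So there is a point $z_c$ in the interior of $I$ such that $S_0=I\cap(0,z_c]$ and $S_1=I\cap[z_c,\infty)$. At $z_c$, (3.18) gives (b).

**5 - The crystals.** Translation by one site along the rows permutes the vertices of the simplex of periodic Gibbs states. It fixes $\mu_0$, because $\mu_0$ is either the only vertex or the only one with its density. So $\mu_0$ is translation invariant.

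If a cell has label $\nu$, the current color on its last $q$ sites is $\nu$. So (1.1) holds at these sites, and the translate of $\mu_\nu$ can only be $\mu_{\nu+1}$, with indices modulo $q$. Thus, if one color is stable, all of them are. Each $\mu_\nu$ is invariant under translation by $q$ sites along the rows, which extends (1.1) to all sites. With Lemma 3.7, this proves (c) and (d).

**6 - Analyticity.** Let $z_0\neq z_c$, and keep the cell model used at $z_0$ on a neighborhood of $z_0$. The stable labels at $z_0$ are either $0$ alone or all the colors. By Lemma 3.2(i), no other label is stable nearby. By point 5, all of these labels remain stable for real $z$ near $z_0$. Lemma 3.2(iv) now gives (a). $\square$
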